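\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Coxeter $\vee$-systems and Saito flat coordinates]{Coxeter $\vee$-systems, parallel vector fields and Saito flat coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short uniform proof is given of the theorem of Feigin and Veselov that every Coxeter $\vee$-system is harmonic, with Saito flat coordinates as potentials when the roots have equal length. The parallel vector fields come from a dimension count based on the duality of exponents. The argument uses neither the classification of Coxeter groups nor Frobenius manifolds, contour integrals or computer algebra. The flatness of the Saito metric is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

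The gradients of basic invariants of a finite reflection group form a basis of the polynomial vector fields tangent to its mirrors. Among all choices of basic invariants K.~Saito found a distinguished one, the flat coordinates \cite{Saito,SYS}. Feigin and Veselov \cite{FV} placed these coordinates in the theory of $\vee$-systems, where they acquire a natural deformation. The aim of this paper is to prove their theorem directly from classical invariant theory.

We recall the definitions. Let $V$ be a complex vector space of dimension $n$, and let $\A\subset V^*$ be a finite set of pairwise non-collinear covectors whose {\it canonical form}
$(u,w)=\sum_{\alpha\in\A}\alpha(u)\alpha(w)$
is non-degenerate. Identifying $V^*$ with $V$ by this form, we have
\begin{equation}\label{norm}
\sum_{\alpha\in\A}(\alpha,u)\,\alpha=u,\qquad u\in V.
\end{equation}
Following Veselov \cite{V1}, one calls $\A$ a {\it $\vee$-system} if
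\begin{equation}\label{vee}
\sum_{\beta\in\A\cap\Pi}(\alpha,\beta)\,\beta\in\mathbb C\alpha
\end{equation}
for every two-dimensional subspace $\Pi$ and every $\alpha\in\A\cap\Pi$.

Let $\Sigma$ be the complement of the hyperplanes $H_\alpha=\alpha^\perp$. For vectors $u,w$ at a point $x\in\Sigma$ put
$$
u*w=\sum_{\alpha\in\A}\frac{(\alpha,u)(\alpha,w)}{(\alpha,x)}\,\alpha .
$$
The expression $(u*w,z)$ is symmetric in its three arguments. By (\ref{norm}), the Euler field $E(x)=x$ is a unit for this product. The {\it $\vee$-connection} with parameter $\kappa\in\mathbb C$ is
\begin{equation}\label{conn}
\nabla_u\psi=\p_u\psi-\kappa\,u*\psi .
\end{equation}
A $\vee$-system is {\it harmonic} if there are polynomial vector fields $X_1,\dots,X_n$, independent at a generic point, such that $X_i$ is parallel for some value $\kappa=\kappa_i$ and
$$
\kappa_1+\dots+\kappa_n=|\A| .
$$
Such fields are gradients, and they freely generate the module of logarithmic vector fields, that is, polynomial fields tangent to all $H_\alpha$ \cite{FV}.

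The result which we regard as the main one in \cite{FV} is its final Theorem~9: {\it the $\vee$-system of an irreducible finite Coxeter group is harmonic for any invariant choice of root lengths, and for equal lengths the potentials of the fields $X_i$ are the Saito flat coordinates.}

The proof in \cite{FV} has two parts. The case of equal lengths is quoted from Feigin and Silantyev \cite{FS}. It rests on Saito's flatness theorem, on Dubrovin's Frobenius structure on the orbit space \cite{D1}, and on his theory of almost duality and twisted periods \cite{D2}. Unequal lengths are then treated through the classification: $B_n$ by contour integrals, $F_4$ by a Mathematica calculation, and $I_2(2p)$ by an explicit formula.

Other constructions of the flat coordinates have appeared since. Kato, Mano and Sekiguchi \cite{KMSe} use Okubo systems, and Konishi, Minabe and Shiraishi \cite{KMSh} use almost duality without a metric. Satake \cite{Sat} characterises the flat coordinates by their Taylor expansions at an eigenvector of a Coxeter element. In the recent work of Arsie and Lorenzoni \cite{AL} on the closely related families of bi-flat structures, unequal weights are still handled case by case, with a superpotential for $B_n$ and a computation for $F_4$.

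Our proof treats all groups and all lengths at once. A homogeneous field of degree $\kappa$ is always parallel along $E$. It turns out to be parallel in every direction as soon as it is parallel along Saito's primitive vector field. For invariant polynomial fields this last condition is a linear system, which has more unknowns than equations when $\kappa$ is an exponent of the group. Both statements are proved by looking at an eigenvector of a Coxeter element. The use of this vector is classical: it gives the non-degeneracy of the Saito metric in \cite{Saito,D1} and is the starting point of \cite{Sat}.

In Section 2 we recall, with proof, the flatness of the $\vee$-connection and its link with holonomy Lie algebras. In Section 3 we prove that Coxeter systems are harmonic (Theorem \ref{harm}). In Section 4 we identify the potentials by a residue calculation on a single mirror (Theorem \ref{saito}). These two theorems together give Theorem~9 of \cite{FV} in full.

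\section{$\vee$-systems, holonomy Lie algebras and flatness}

The results of this section are known \cite{V2,FV}, and are included to make the paper self-contained. For $\alpha\in\A$ let $\rho_\alpha=\alpha\otimes\alpha$ be the operator $u\mapsto(\alpha,u)\alpha$. For a subspace $U\subset V$ put $T_U=\sum_{\beta\in\A\cap U}\rho_\beta$. The relations
\begin{equation}\label{hol}
[T_\Pi,\rho_\alpha]=0,\qquad \alpha\in\A\cap\Pi,\quad\dim\Pi=2,
\end{equation}
say that the operators $\rho_\alpha$ represent Kohno's holonomy Lie algebra of the arrangement \cite{Kohno}.

\begin{thm}\label{flat}
The conditions (\ref{vee}) and (\ref{hol}) are equivalent. They imply that the connection (\ref{conn}) is flat for every $\kappa$.
\end{thm}

\begin{proof}
Since $T_\Pi$ is self-adjoint, $[T_\Pi,\rho_\alpha]=T_\Pi\alpha\otimes\alpha-\alpha\otimes T_\Pi\alpha$. This vanishes exactly when $T_\Pi\alpha\in\mathbb C\alpha$, which is (\ref{vee}).

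The form $\sum\rho_\alpha\,d\log(\alpha,x)$ is closed, so the curvature on constant vectors $u,w$ is $\kappa^2$ times
$$
\sum_{\alpha\ne\beta}\frac{(\alpha,u)(\beta,w)}{(\alpha,x)(\beta,x)}\,[\rho_\alpha,\rho_\beta].
$$
This sum has at most a simple pole on $H_\alpha$, with residue
$$
\sum_{\beta:\,\beta\ne\alpha}\frac{(\alpha,u)(\beta,w)-(\alpha,w)(\beta,u)}{(\beta,x)}\,[\rho_\alpha,\rho_\beta].
$$
For $x\in H_\alpha$ the scalar coefficient depends only on the plane spanned by $\alpha$ and $\beta$, so the residue vanishes by (\ref{hol}). A homogeneous rational function of degree $-2$ without poles is zero.
\end{proof}

{\bf Remark.} The equivalence holds for any non-degenerate symmetric form on $V$. Summing (\ref{vee}) over the planes spanned by $\alpha$ and another vector of $\A$ shows that each $\alpha$ is an eigenvector of $T_V$. The eigenspaces of $T_V$ therefore split $\A$, so $T_V$ is scalar for an irreducible arrangement. This is the correspondence with complex Euclidean $\vee$-systems in Theorem~1 of \cite{FV}.

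\section{Coxeter systems and parallel vector fields}

Let $W$ be an irreducible finite Coxeter group with complexified reflection representation $V$. Choose a non-zero normal $\alpha$ to each mirror so that the set of all $\pm\alpha$ is $W$-invariant. Complex lengths are allowed. The canonical form of the resulting set $\A$ is invariant, hence a multiple of the Euclidean form. As in \cite{FV}, we require this multiple to be non-zero, so that the conventions of the Introduction apply.

The reflection in $H_\alpha$ commutes with $T_\Pi$ whenever $\alpha\in\Pi$. Thus $T_\Pi$ preserves the line $\mathbb C\alpha$, and (\ref{vee}) holds. We call $\A$ a {\it Coxeter $\vee$-system}. Its connection is $W$-invariant, and it is flat by Theorem \ref{flat}.

Let $R=\bigoplus R_d$ be the graded algebra of invariant polynomials, with $R_d=0$ for $d<0$, and let $h$ be the Coxeter number. We use only the following classical facts (see \cite[Ch.~V, \S\S5--6]{B} or \cite[Ch.~3]{H}).

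\begin{enumerate}
\item[(i)] The algebra $R$ is freely generated by homogeneous polynomials $y_1,\dots,y_n$ of degrees $m_i+1$, where the {\it exponents} satisfy
$$
1=m_1\le\dots\le m_n=h-1,\qquad m_i+m_{n+1-i}=h,\qquad \sum_i m_i=|\A| .
$$
The exponents $1$ and $h-1$ occur only once.
\item[(ii)] For $Y_i=\grad y_i$, the Jacobian $J=\det(Y_1,\dots,Y_n)$ is a non-zero constant multiple of $\prod_{\alpha\in\A}(\alpha,x)$.
\item[(iii)] A Coxeter element has an eigenvector $v\in\Sigma$ whose eigenvalue is a primitive $h$-th root of unity.
\end{enumerate}

By (ii) the $y_i$ are local coordinates on $\Sigma$. Let $e=\p/\p y_n$ be Saito's {\it primitive vector field}. By (iii), a homogeneous invariant of degree strictly between $0$ and $h$ vanishes at $v$. Since $E=\sum(m_i+1)y_i\,\p/\p y_i$ and $v\neq0$, we get
\begin{equation}\label{atv}
y_1(v)=\dots=y_{n-1}(v)=0,\qquad E(v)=h\,y_n(v)\,e(v)\ne0 .
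\end{equation}

The degree of a homogeneous vector field will mean the degree of its components in linear coordinates. The relations $(e,Y_j)=\delta_{jn}$ give
\begin{equation}\label{cramer}
(e,\varphi)=J^{-1}\det(Y_1,\dots,Y_{n-1},\varphi)
\end{equation}
for any field $\varphi$. In particular, $e$ is an invariant rational field of degree $1-h$.

An invariant polynomial field $\varphi$ is logarithmic, because its value at a point of a mirror is fixed by the corresponding reflection. For such $\varphi$ the determinant in (\ref{cramer}) vanishes on every mirror, so it is divisible by $J$ and
\begin{equation}\label{pol}
(e,\varphi)\in R .
\end{equation}

\begin{thm}\label{harm}
Every Coxeter $\vee$-system is harmonic. More precisely, for each $i$ there is an invariant polynomial field $X_i$ of degree $m_i$ which is parallel for $\kappa=m_i$ and satisfies $X_i(v)=Y_i(v)$. It is the gradient of a homogeneous invariant
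\begin{equation}\label{ti}
t_i=y_i+(\text{a polynomial in the $y_l$ with $m_l<m_i$}).
\end{equation}
\end{thm}

\begin{proof}
Let $\kappa$ be an exponent, occurring $r$ times, and consider the space
$$
M=\bigoplus_{l=1}^n R_{\kappa-m_l}\,Y_l
$$
of invariant fields of degree $\kappa$. Since $E$ is a unit, every $\psi\in M$ satisfies
\begin{equation}\label{euler}
\nabla_E\psi=\kappa\psi-\kappa\psi=0 .
\end{equation}
Let $K\subset M$ be the subspace defined by $\nabla_e\psi=0$.

{\it We first show that $\dim K\ge r$.} A field $\psi\in M$ is logarithmic, so $\nabla_u\psi$ is polynomial for constant $u$. Hence the rule $(\varphi_i,u)=(\nabla_u\psi,Y_i)$ defines an invariant polynomial field $\varphi_i$ of degree $\kappa-1+m_i$. By (\ref{pol}),
$$
b_i(\psi):=(\nabla_e\psi,Y_i)=(e,\varphi_i)\in R_{\kappa+m_i-h}=R_{\kappa-m_{n+1-i}} .
$$
Thus $K$ is the kernel of the linear map
$$
b=(b_1,\dots,b_n):\ M\longrightarrow\bigoplus_{i=1}^n R_{\kappa-m_{n+1-i}}
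$$
between two spaces of the same dimension. By (\ref{atv}) and (\ref{euler}), all $b_i(\psi)$ vanish at $v$. The $r$ components of $b$ with values in $R_0=\mathbb C$ are therefore zero, and $\dim K\ge r$.

{\it Next we show that every $\psi\in K$ is parallel.} By flatness there is a frame of parallel holomorphic fields near $v$. Each coefficient $c$ of $\psi$ in this frame satisfies $e(c)=E(c)=0$. So near $v$ it is a power series in $y_1,\dots,y_{n-1}$ alone, annihilated by $\sum_{i<n}(m_i+1)y_i\,\p/\p y_i$. This operator multiplies each non-constant monomial by a positive number, so $c$ is constant. Hence $\psi$ is parallel near $v$ and, being polynomial, on all of $\Sigma$.

In particular, evaluation at $v$ is injective on $K$. The coefficients of the $Y_l$ with $m_l<\kappa$ vanish at $v$, since $0<\kappa-m_l<h$. So the image of $K$ lies in the $r$-dimensional span of the $Y_l(v)$ with $m_l=\kappa$, and must be the whole of it. Letting $\kappa$ run through the exponents, we obtain parallel fields
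\begin{equation}\label{Xi}
X_i=Y_i+\sum_{m_l<m_i}q_{il}Y_l,\qquad q_{il}\in R_{m_i-m_l}.
\end{equation}
They are independent on $\Sigma$ and $\sum m_i=|\A|$, so $\A$ is harmonic.

Finally,
$$
\p_u(X_i,E)=m_i(u*X_i,E)+(X_i,u)=(m_i+1)(X_i,u).
$$
Thus $X_i$ is the gradient of $t_i=(X_i,E)/(m_i+1)$, and (\ref{Xi}) gives (\ref{ti}).
\end{proof}

{\bf Remark.} The proof also shows how the potentials depend on the lengths. A common rescaling of $\A$ does not change $\nabla$, so we may take the canonical form to be a fixed Euclidean one. The connection then depends only on the invariant weights $k_\alpha=(\alpha,\alpha)$, which lie in the affine space $\sum k_\alpha=n$. Flatness extends by continuity to the points where some weights vanish, and the proof applies there unchanged. At every point of this affine space $X_i$ is the unique solution in $M$ of the linear system $b(\psi)=0$, $\psi(v)=Y_i(v)$, whose coefficients are affine in $k$. By Cramer's rule $X_i$ is a rational function of $k$ without poles. Hence {\it the potentials $t_i$ are polynomial in the weights}.

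\section{Equal lengths and Saito flat coordinates}

The {\it Saito metric} $\eta$ is the Lie derivative along $e$ of the contravariant Euclidean metric. Homogeneous generators of $R$ in which $\eta$ has constant components are called {\it Saito flat coordinates} \cite{Saito,SYS}. By (\ref{ti}) the potentials $t_i$ generate $R$ and $e(t_j)=\delta_{jn}$. The components of $\eta$ in these coordinates are therefore
$$
\eta^{ij}=e\big((X_i,X_j)\big)\in R_{m_i+m_j-h}.
$$

Assume now that $(\alpha,\alpha)=a$ for all $\alpha\in\A$. Taking the trace in (\ref{norm}) gives $a|\A|=n$, while $|\A|=nh/2$ by (i). Hence $a=2/h$.

We need one identity, which is a form of the relation between the unit field and the dual product in Dubrovin's almost duality \cite{D2}. We prove it directly by comparing poles and using homogeneity, a device also employed in \cite{D2,AL}. The count on a mirror in the first half of the proof is closely related to the formula of Orlik, Solomon and Terao \cite{OST} for the number of hyperplanes in the restricted arrangement.

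\begin{thm}\label{bracket}
If all roots have the same length, then
$$
[e,\psi]=h\,e*\psi
$$
for every homogeneous invariant polynomial field $\psi$ of degree less than $h$.
\end{thm}

\begin{proof}
The rational field $Z=[e,\psi]-h\,e*\psi$ is regular on $\Sigma$ and has negative degree $\deg\psi-h$. It is enough to show that it has no pole along a mirror $H=H_\alpha$.

Put $s=(\alpha,x)$ and $\varepsilon=se$. By (\ref{cramer}), $\varepsilon$ is regular at a generic point of $H$. It is orthogonal to $H$ there, since the $Y_i$ are tangent to $H$. More precisely,
$$
\varepsilon|_H=f\alpha,\qquad
f=\mathrm{const}\cdot\frac{\det(Y_1,\dots,Y_{n-1},\alpha)}{\prod_{\beta\ne\alpha}(\beta,x)}\bigg|_H,\qquad \deg f=2-h .
$$

We first find $f$. Group the roots $\beta\ne\alpha$ according to the plane $\Pi$ spanned by $\alpha$ and $\beta$, and let $p_\Pi=|\A\cap\Pi|$. The $p_\Pi-1$ roots in one group restrict on $H$ to multiples of one linear form $\ell_\Pi$, and different planes give non-proportional forms. Put
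$$
P=\prod_\Pi\ell_\Pi^{\,p_\Pi-2}.
$$
Where $\ell_\Pi=0$, the vectors $Y_1,\dots,Y_{n-1}$ lie in the intersection of two mirrors, so they are dependent. Thus the numerator of $f$ is divisible by every $\ell_\Pi$, and $fP$ is a polynomial.

The roots in $\Pi$ form a dihedral system, so
\begin{equation}\label{cos}
\frac ha\sum_{\beta\in\A\cap\Pi,\ \beta\ne\alpha}(\alpha,\beta)^2=\sum_{j=1}^{p_\Pi-1}2\cos^2\frac{\pi j}{p_\Pi}=p_\Pi-2 .
\end{equation}
Summing over $\Pi$ and using (\ref{norm}), we get $\deg P=\frac ha(a-a^2)=h-2$. Hence {\it $fP$ is constant}.

Now let $\gamma_\beta=(\beta,\psi)/(\beta,x)$. These are polynomials, and $\psi(s)=\gamma_\alpha s$, so
$$
sZ=\p_\varepsilon\psi-\p_\psi\varepsilon+\gamma_\alpha\varepsilon-h\sum_{\beta\in\A}\gamma_\beta(\beta,\varepsilon)\beta .
$$
This field is regular at a generic point of $H$, and we restrict it to $H$. Since $\psi$ is tangent to $H$, there we have $\p_\psi\varepsilon=\psi(f)\alpha$, and $\gamma_\beta=\psi(\ell_\Pi)/\ell_\Pi$ for each root $\beta\ne\alpha$ in $\Pi$.

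By invariance, at points of $H$ the reflection in $H$ reverses both $\p_\alpha\psi$ and $\sum_\beta\gamma_\beta(\beta,\alpha)\beta$. These vectors are therefore multiples of $\alpha$. Taking scalar products with $\alpha$, and using $ha=2$ and (\ref{cos}), we find on $H$
$$
\p_\alpha\psi=\gamma_\alpha\alpha,\qquad
h\sum_{\beta\in\A}\gamma_\beta(\beta,\alpha)\beta=\Big(2\gamma_\alpha+\frac{\psi(P)}P\Big)\alpha .
$$
The terms with $\gamma_\alpha$ cancel, leaving
$$
(sZ)|_H=-\Big(\psi(f)+f\,\frac{\psi(P)}P\Big)\alpha=-\frac{\psi(fP)}{P}\,\alpha=0 .
$$
So $Z$ has no pole along $H$.
\end{proof}

\begin{thm}\label{saito}
If all roots have the same length, then the matrix $\eta^{ij}$ is constant and non-degenerate. Thus the potentials $t_1,\dots,t_n$ are Saito flat coordinates. Conversely, the gradient of any Saito flat coordinate of degree $m+1$ is parallel for $\kappa=m$.
\end{thm}

\begin{proof}
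We compute $\eta^{ij}$ in two ways. Since $X_i$ and $X_j$ are parallel,
$$
\eta^{ij}=(\p_eX_i,X_j)+(X_i,\p_eX_j)=(m_i+m_j)\,(e*X_i,X_j).
$$
On the other hand, $(X_i,X_j)=X_i(t_j)$ and $e(t_j)$ is constant, so Theorem \ref{bracket} gives
$$
\eta^{ij}=[e,X_i](t_j)=h\,(e*X_i,X_j).
$$
Hence $\eta^{ij}=0$ unless $m_i+m_j=h$, and in that case $\eta^{ij}\in R_0=\mathbb C$. Evaluating the second formula at $v$ by means of (\ref{atv}), we get
$$
\eta^{ij}=\frac{(Y_i(v),Y_j(v))}{y_n(v)},
$$
which is non-degenerate because the $Y_i(v)$ form a basis.

Two systems of flat coordinates differ by an affine transformation. So a homogeneous flat coordinate of degree $m+1$ is a linear combination of the $t_i$ with $m_i=m$, which proves the converse.
\end{proof}

\section{Concluding remarks}

The lengths of the roots play no part in the dimension count of Section 3. It uses only that the connection is flat and invariant, that it takes invariant polynomial fields to polynomial tensors, and that $E$ is a unit. This explains why the separate calculations for $B_n$, $F_4$ and $I_2(2p)$ in \cite{FV} succeed for every admissible ratio of lengths. Those calculations remain the source of closed formulas for the deformed potentials, but they are not needed for the theorem.

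We have not considered the non-Coxeter systems studied in \cite{FV}. In particular, we add nothing to the conjecture that the arrangement of every $\vee$-system is free, or to its verification there on the list of known examples. Our argument needs the group to supply the field $e$ and the point $v$. It would be interesting to know which other $\vee$-systems admit substitutes for them. Some restriction is unavoidable, since by \cite{FV} even restrictions of Coxeter systems can fail to be harmonic.

\begin{thebibliography}{99}

\bibitem{AL}
A. Arsie, P. Lorenzoni {\it Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups.} arXiv:2611.29736.

\bibitem{B}
N. Bourbaki {\it Groupes et alg\`ebres de Lie, Chapitres IV--VI.} Hermann, Paris, 1968.

\bibitem{D1}
B. Dubrovin {\it Differential geometry of the space of orbits of a Coxeter group.} Surv. Diff. Geom. IV (1999); hep-th/9303152.

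\bibitem{D2}
B. Dubrovin {\it On almost duality for Frobenius manifolds.} Amer. Math. Soc. Transl. (2) {\bf 212} (2004), 75--132.

\bibitem{FS}
M. Feigin, A. Silantyev {\it Singular polynomials from orbit spaces.} Compos. Math. {\bf 148} (2012), 1867--1879.

\bibitem{FV}
M.V. Feigin, A.P. Veselov {\it $\vee$-systems, holonomy Lie algebras and logarithmic vector fields.} arXiv:1409.2424.

\bibitem{H}
J.E. Humphreys {\it Reflection Groups and Coxeter Groups.} Cambridge Univ. Press, 1990.

\bibitem{KMSe}
M. Kato, T. Mano, J. Sekiguchi {\it Flat structure on the space of isomonodromic deformations.} arXiv:1511.01608.

\bibitem{Kohno}
T. Kohno {\it On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces.} Nagoya Math. J. {\bf 92} (1983), 21--37.

\bibitem{KMSh}
Y. Konishi, S. Minabe, Y. Shiraishi {\it Almost duality for Saito structure and complex reflection groups.} arXiv:1612.03643.

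\bibitem{OST}
P. Orlik, L. Solomon, H. Terao {\it On Coxeter arrangements and the Coxeter number.} Adv. Stud. Pure Math. {\bf 8} (1987), 461--477.

\bibitem{Saito}
K. Saito {\it On a linear structure of the quotient variety by a finite reflexion group.} Publ. RIMS, Kyoto Univ. {\bf 29} (1993), 535--579.

\bibitem{SYS}
K. Saito, T. Yano, J. Sekiguchi {\it On a certain generator system of the ring of invariants of a finite reflection group.} Comm. Algebra {\bf 8} (1980), 373--408.

\bibitem{Sat}
I. Satake {\it Good basic invariants and Frobenius structures.} arXiv:2004.01871.

\bibitem{V1}
A.P. Veselov {\it Deformations of the root systems and new solutions to generalised WDVV equations.} Phys. Lett. A {\bf 261} (1999), 297--302.

\bibitem{V2}
A.P. Veselov {\it On geometry of a special class of solutions to generalised WDVV equations.} In: Integrability: the Seiberg--Witten and Whitham equations, Gordon and Breach, 2000, 125--135.

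\end{thebibliography}

\end{document}
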